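\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hrk}{hrk}

\begin{document}

\title{On Siu--Sampson Rigidity for Strictly Pseudoconvex\\ CR Manifolds with Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

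\begin{abstract}
We prove Siu--Sampson type theorems for maps from compact strictly pseudoconvex CR manifolds of dimension $2m+1\geq5$ without assuming that the domain is Sasakian. We determine exactly when the conclusions known in the Sasakian case hold for a harmonic or pseudoharmonic map. With no condition on the torsion and with compact targets, we prove versions of them up to homotopy for maps of homotopy rank at least $m+2$; this bound is optimal. We also extend the nonnegativity of the CR Paneitz energy of maps to dimension three, for maps that extend over a K\"ahler filling, and describe the case of equality.
\end{abstract}

\section{Introduction}

Siu's proof of strong rigidity \cite{Siu}, published in 1980, rests on the fact that a harmonic map from a compact K\"ahler manifold to a K\"ahler manifold of strongly negative curvature is holomorphic or anti-holomorphic once its rank is large enough. Sampson \cite{Sam} carried the method over to Riemannian targets of nonpositive Hermitian curvature, where it gives pluriharmonicity and, for real hyperbolic targets, a rank of at most two. Carlson and Toledo \cite{CT} went on to show that a locally symmetric space of noncompact type receiving such a map of full rank is locally Hermitian symmetric.

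The first CR versions are due to Petit \cite{Pet}. Chong, Dong, Ren and Yang \cite{CDRY} treated both harmonic maps and the pseudoharmonic maps of \cite{BDU}. They proved that such a map from a compact Sasakian manifold to a manifold of nonpositive Hermitian curvature is basic and CR pluriharmonic, and they deduced analogues of the three rank theorems above. Li and Son \cite{LS} and Dong, Liu and Zhao \cite{DLZ} obtained Siu type theorems for critical points of $\bar\partial_b$-energies, and Huang and Liu \cite{HuL} have recently done so on complete noncompact domains. In each of these Siu type theorems the domain is Sasakian, that is, its torsion vanishes. The general case must look different, since every finitely presented group is the fundamental group of a compact strictly pseudoconvex CR manifold of dimension five (Kapovich and Koll\'ar \cite{KK}).

The purpose of this paper is to remove the Sasakian hypothesis. Let $M$ be any compact strictly pseudoconvex CR manifold of dimension $2m+1\geq5$. It bounds a K\"ahler manifold $X$, a resolution of a Stein space, with exceptional divisors $E_1,\dots,E_s$. We first prove that \emph{every continuous map $f$ from $M$ to a compact manifold $N$ of nonpositive sectional curvature extends over $X$} (Theorem \ref{t:ext}). This is the general form of basicity. If $N$ has nonpositive Hermitian curvature, we then deform $f$ so that, outside a set of dimension at most $m+1$, its image is covered by pluriharmonic images of the $E_j$ and of their intersections (Theorem \ref{t:str}).

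This leads to our main result (Theorem \ref{t:main}). Let $\hrk f$ be the least dimension of a skeleton of $N$ into which $f$ can be deformed. \emph{If $N$ has negative Hermitian curvature, then $\hrk f\leq m+1$. If $N$ is K\"ahler with strongly negative curvature and $\hrk f\geq m+2$, then on some $E_j$ the extension of $f$ is homotopic to a holomorphic or anti-holomorphic map of real rank at least $\hrk f$. If $N$ is covered by an irreducible symmetric space of noncompact type and $\hrk f=\dim N\geq m+2$, then that space is Hermitian.} The bounds are optimal for every $m\geq 2$ (Example \ref{e:tube}). As applications, we give a sharp dimension bound for CR manifolds that fibre over non-Hermitian locally symmetric spaces (Corollary \ref{c:fib}), and we show that a circle bundle over a strongly negative K\"ahler manifold of complex dimension at least two carries a strictly pseudoconvex CR structure only if its Euler class is, up to sign, that of a big line bundle (Theorem \ref{t:circle}).

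These are statements about homotopy classes. The pointwise theorem of \cite{CDRY} is false on general CR manifolds, even if one may choose the contact form (Example \ref{e:tube}). We show that its conclusion holds for a harmonic or pseudoharmonic map exactly when the differential of the map annihilates the torsion, and that the holomorphicity theorem then holds too (Theorems \ref{t:tor} and \ref{t:hol}). This part is a short deduction from formulas in \cite{CDRY,LS}.

Another result of \cite{CDRY} is the nonnegativity, for $m\geq2$, of a CR Paneitz energy of maps. We prove it for $m=1$ when $M$ is embeddable and the map extends over $X$; the extension hypothesis cannot be dropped. For all $m$, we show that the extendable maps of zero energy are the boundary values of pluriharmonic maps (Theorem \ref{t:pan}). For functions and $m=1$ this is a theorem of Takeuchi \cite{Tak}, and we follow his idea of using the Siu--Sampson identity on the filling. He works with a complete metric. We use a metric smooth up to the boundary, where the additional boundary term turns out to have the right sign. The Dirichlet problem was used in a similar way to extend CR maps in \cite{Siu,NS}, and a fourth order energy for maps from CR $3$-manifolds appears in \cite{Die}.

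The proof of Theorem \ref{t:ext} combines Mumford's relation between meridians \cite{Mum} (see \cite{FM} for higher dimensions) with a comparison of translation lengths familiar from graph manifolds \cite{BK,Leeb}. Morse theory on $X$ has been used before to restrict the cohomology ring of $M$; see Popescu-Pampu \cite{PP} and the references there.

\tableofcontents

\section{Preliminaries}

\subsection{Pseudo-Hermitian structures}

Throughout, $M$ is a compact connected strictly pseudoconvex CR manifold of dimension $2m+1$, without boundary, with contact form $\theta$ and Reeb field $T$. It is oriented by $\Psi=\theta\wedge(d\theta)^m$. We use the Tanaka--Webster connection and unitary coframes, so that
\begin{equation}\label{str}
d\theta=\I\theta^\alpha\wedge\theta^{\bar\alpha},\qquad
d\theta^\alpha=\theta^\beta\wedge\theta^\alpha_\beta+A_{\bar\alpha\bar\beta}\,\theta\wedge\theta^{\bar\beta}.
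\end{equation}
Repeated indices are summed. The symmetric tensor $A$ is the torsion, and $M$ is Sasakian if $A=0$.

Let $N$ be a connected Riemannian manifold and $\phi:M\to N$ a smooth map. Write $d\phi=\phi_\alpha\theta^\alpha+\phi_{\bar\alpha}\theta^{\bar\alpha}+\phi_0\theta$, with coefficients in $\phi^*TN\otimes\mathbb C$. Further subscripts denote covariant derivatives. Put $\tau=\phi_{\alpha\bar\alpha}+\phi_{\bar\alpha\alpha}$. As in \cite{CDRY}, $\phi$ is \emph{pseudoharmonic} if $\tau=0$, \emph{harmonic} if $\tau+\phi_{00}=0$, \emph{basic} if $\phi_0=0$, and \emph{CR pluriharmonic} if $\phi_{\alpha\bar\beta}=0$. When $N$ is K\"ahler, $\phi$ is \emph{CR $\pm$holomorphic} if it is basic and $d\phi(T_{1,0}M)$ lies everywhere in $T^{1,0}N$ or everywhere in $T^{0,1}N$. Ranks of maps are real ranks.

\subsection{Hermitian curvature and harmonic maps}

Extend the metric $\la\,,\ra$ and the curvature $R$ of $N$ complex multilinearly, and set
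\[
K(u,v)=\la R(u,v)\bar v,\bar u\ra .
\]
On real orthonormal pairs this is the sectional curvature. The Hermitian curvature of $N$ is \emph{nonpositive} if $K\leq0$, and \emph{negative} if $K(u,v)<0$ whenever $u\wedge v\neq0$. A K\"ahler manifold has \emph{strongly negative} curvature if $K(u,v)<0$ whenever $(u\wedge v)^{1,1}\neq0$. Each of the last two conditions implies $K\leq0$ and negative sectional curvature. They hold for real and for complex hyperbolic manifolds respectively. Locally symmetric spaces of noncompact type have $K\leq0$. We write $\wt N$ for the universal cover.

\begin{lemma}[cf. \cite{Siu,Sam,CT}]\label{l:alg}
Suppose $K\leq0$, and let $W\subset T_yN\otimes\mathbb C$ be a complex subspace on which $K$ vanishes.

(i) $R(u,v)\bar v=0$ for $u,v\in W$.

(ii) If $N$ has negative Hermitian curvature, then $\dim W\leq1$.

(iii) If $N$ is K\"ahler with strongly negative curvature and $\dim W\geq2$, then $W\subset T^{1,0}N$ or $W\subset T^{0,1}N$.

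(iv) If $\wt N$ is an irreducible symmetric space of noncompact type, $\dim N\geq3$ and $W+\overline W=T_yN\otimes\mathbb C$, then $\wt N$ is Hermitian and $W$ is the $(1,0)$-space of one of its two invariant complex structures.
\end{lemma}

\begin{proof}
For (i), note that $u$ is a null vector of the semidefinite Hermitian form $(u,w)\mapsto\la R(u,v)\bar v,\bar w\ra$. Part (ii) is clear. In (iii), the components of any $u,v\in W$ satisfy $u^{1,0}\otimes v^{0,1}=v^{1,0}\otimes u^{0,1}$. If both components of some $u$ are nonzero, this forces $W=\mathbb Cu$. Otherwise $W$ lies in the union of $T^{1,0}N$ and $T^{0,1}N$, hence in one of them. Part (iv) is the theorem of Carlson and Toledo on abelian subspaces of half dimension \cite{CT}.
\end{proof}

A map $\psi$ from a K\"ahler manifold is \emph{pluriharmonic} if $\psi_{a\bar b}=0$. This condition does not involve the metric of the domain, passes to complex submanifolds and implies harmonicity. Differentiating it shows that $K$ vanishes on $d\psi(T^{1,0})$.

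\begin{lemma}[\cite{Siu,Sam}]\label{l:ss}
(i) A harmonic map from a closed K\"ahler manifold to a manifold with $K\leq0$ is pluriharmonic.

(ii) A harmonic map between connected K\"ahler manifolds that is $\pm$holomorphic on a nonempty open set is $\pm$holomorphic.
\end{lemma}

By Lemmas \ref{l:alg}(iii) and \ref{l:ss}(ii), a pluriharmonic map to a strongly negative K\"ahler manifold is $\pm$holomorphic if $\dim d\psi(T^{1,0})\geq2$ at one point, in particular if its rank is at least three there.

Suppose now that $N$ is complete with nonpositive sectional curvature. If $N$ is compact, every map from a closed manifold to $N$ is homotopic to a harmonic map \cite{ES}. On a compact manifold with nonempty boundary, smooth boundary values in $N$ that extend continuously have a harmonic extension, smooth up to the boundary \cite{Ham,Sch}. We also need the following consequence of the convexity of the energy.

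\begin{lemma}[\cite{Har,SY}]\label{l:har}
Let $\wt S$ be a connected Galois cover of a closed Riemannian manifold, and let $\cH$ be the set of harmonic maps $\wt S\to\wt N$ equivariant under a given homomorphism of deck groups. The elements of $\cH$ are the equivariant maps of least energy. If $u_0,u_1\in\cH$, then $d(u_0(x),u_1(x))$ is constant, the geodesic homotopy $u_t$ stays in $\cH$, and $K(\partial_tu_t,du_t(w))=0$ for all $w\in T\wt S$.
\end{lemma}

\subsection{K\"ahler fillings}

Assume that $M$ is CR embeddable in some $\mathbb C^k$, which is automatic for $m\geq2$ \cite{BdM}. Then $M$ is the boundary of a compact normal Stein space $V$ with finitely many singular points, all interior (\cite{HL}; see also \cite{Lem,PP}). Let $\rho_0\leq0$ be a strictly plurisubharmonic function on $V$ that is a defining function for $M$.

Resolving the singular points by successive blow-ups \cite{Hir} gives a compact complex manifold $X$ with boundary $M$, in which their preimage is a simple normal crossing divisor $E=E_1\cup\dots\cup E_s$. If $V$ is smooth, $E$ is empty. Since $X\to V$ is a composition of blow-ups, there are integers $b_j>0$ such that $\mathcal O(-\sum b_jE_j)$ is relatively ample. Thus the $E_j$ are projective manifolds of dimension $m$, and
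\begin{equation}\label{neg}
\sum_jb_j\,(E_j\cdot C)<0\qquad\text{for every compact curve }C\subset E.
\end{equation}
A suitable curvature form of this bundle plus a large multiple of $\I\partial\bar\partial\rho_0$ is a K\"ahler form $\omega$ on $X$. We fix such a \emph{K\"ahler filling} $(X,\omega)$. The boundary orientation of $M$ is that of $\Psi$.

\begin{lemma}\label{l:morse}
(i) If $m\geq2$, then $\pi_1(M)\to\pi_1(X\setminus E)$ is an isomorphism.

(ii) Every neighbourhood of $E$ contains a compact set $X_0\supset E$ such that $X$ is homotopy equivalent, relative to $X_0$, to $X_0$ with finitely many cells of dimension at most $m+1$ attached.
\end{lemma}

\begin{proof}
Near each singular point of $V$ take a local embedding $z$ centred there and a cut-off function $\chi$ supported in $\{|z|<1\}$, and add $\varepsilon\chi\log|z|^2$ to $\rho_0$. For small $\varepsilon$, and after a small perturbation, we obtain a proper strictly plurisubharmonic Morse function $\rho:X\setminus E\to(-\infty,0]$ with regular level set $\rho^{-1}(0)=M$. Its critical points have index at most $m+1$. This gives (ii), with $X_0=E\cup\{\rho\leq c\}$ for a very negative regular value $c$. The critical points of $-\rho$ have index at least $m+1$. So $X\setminus E$ is obtained from $M$, up to homotopy, by attaching cells of dimension at least $m+1$, and (i) follows.
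\end{proof}

\section{Commutation relations}

We use the following relations from \cite[Section 3]{CDRY}:
\begin{gather}
\phi_{\alpha\beta}=\phi_{\beta\alpha},\qquad
\phi_{\alpha\bar\beta}-\phi_{\bar\beta\alpha}=\I\delta_{\alpha\beta}\phi_0,\qquad
\phi_{0\alpha}-\phi_{\alpha0}=A_{\alpha\beta}\phi_{\bar\beta},\label{c1}\\
\phi_{\bar\beta\alpha\beta}=\phi_{\bar\beta\beta\alpha}+\I(m-1)A_{\alpha\beta}\phi_{\bar\beta}-R(\phi_\alpha,\phi_\beta)\phi_{\bar\beta}.\label{c2}
\end{gather}
By \eqref{c1}, CR pluriharmonic maps are basic, and $2\phi_{\bar\beta\beta}=\tau-\I m\phi_0$. Following \cite{GL,CDRY,LS}, put
\begin{gather*}
B_{\alpha\bar\beta}=\phi_{\alpha\bar\beta}-\tfrac1m\phi_{\gamma\bar\gamma}\delta_{\alpha\beta}
=\phi_{\bar\beta\alpha}-\tfrac1m\phi_{\bar\gamma\gamma}\delta_{\alpha\beta},\qquad
P_\alpha=\phi_{\bar\beta\beta\alpha}+\I mA_{\alpha\beta}\phi_{\bar\beta},\\
\Tor(\phi)=-2\operatorname{Re}\big(\I A_{\alpha\beta}\la\phi_{\bar\alpha},\phi_{\bar\beta}\ra\big),\qquad
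\cP(\phi)=-2\operatorname{Re}\int_M\la P_\alpha,\phi_{\bar\alpha}\ra\Psi .
\end{gather*}
We call $\cP(\phi)$ the \emph{CR Paneitz energy} of $\phi$.

\begin{lemma}[cf. \cite{CDRY,LS}]
Every smooth map $\phi:M\to N$ satisfies
\begin{align}
2\cP(\phi)&=\int_M\big(|\tau|^2-m^2|\phi_0|^2+2m\Tor(\phi)\big)\Psi,\label{p1}\\
B_{\alpha\bar\beta,\beta}&=\tfrac{m-1}mP_\alpha-R(\phi_\alpha,\phi_\beta)\phi_{\bar\beta},\label{p2}\\
\tfrac{m-1}{2m}\cP(\phi)&=\int_M\sum_{\alpha,\beta}\big(|B_{\alpha\bar\beta}|^2-K(\phi_\alpha,\phi_\beta)\big)\Psi.\label{p3}
\end{align}
\end{lemma}

\begin{proof}
Integration by parts gives $\cP(\phi)=\int_M\big(2\operatorname{Re}\la\phi_{\bar\beta\beta},\phi_{\bar\alpha\alpha}\ra+m\Tor(\phi)\big)\Psi$, which is \eqref{p1}. Formula \eqref{p2} follows from \eqref{c2} and the second expression for $B$. Pairing it with $\phi_{\bar\alpha}$ and integrating by parts gives \eqref{p3}.
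\end{proof}

Let $D$ be the exterior covariant derivative on forms with values in the pull-back of $TN$, and consider the real $1$-form
\[
\eta=\I(\phi_{\bar\alpha}\theta^{\bar\alpha}-\phi_\alpha\theta^\alpha)-\tfrac1m\tau\,\theta .
\]
For functions and $m=1$ it is twice the form $d^c_{\rm CR}\phi$ of \cite{Tak}.

\begin{lemma}\label{l:eta}
We have
\begin{equation}\label{deta}
D\eta=2\I B_{\alpha\bar\beta}\,\theta^\alpha\wedge\theta^{\bar\beta}
+\tfrac2m\,\theta\wedge\big(P_\alpha\theta^\alpha+\overline{P_\alpha}\,\theta^{\bar\alpha}\big).
\end{equation}
If $m=1$, then $B=0$ and $\int_M\la\eta\wedge D\eta\ra=-2\cP(\phi)$.
\end{lemma}

\begin{proof}
By \eqref{str} and the symmetry of $\phi_{\alpha\beta}$,
\[
D(\phi_\alpha\theta^\alpha)=-\phi_{\alpha\bar\beta}\theta^\alpha\wedge\theta^{\bar\beta}
+\theta\wedge(\phi_{\alpha0}\theta^\alpha+A_{\bar\alpha\bar\beta}\phi_\beta\theta^{\bar\alpha}).
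\]
So the coefficient of $\theta^\alpha\wedge\theta^{\bar\beta}$ in $D\eta$ is $\I(\phi_{\alpha\bar\beta}+\phi_{\bar\beta\alpha}-\frac1m\tau\delta_{\alpha\beta})=2\I B_{\alpha\bar\beta}$. That of $\theta\wedge\theta^\alpha$ is
\[
\tfrac1m\tau_\alpha-\I\phi_{\alpha0}+\I A_{\alpha\beta}\phi_{\bar\beta}
=\tfrac1m\tau_\alpha-\I\phi_{0\alpha}+2\I A_{\alpha\beta}\phi_{\bar\beta}=\tfrac2mP_\alpha .
\]
For $m=1$ it follows that $\la\eta\wedge D\eta\ra=4\operatorname{Re}\la P_1,\phi_{\bar1}\ra\Psi$.
\end{proof}

\section{CR Paneitz type results}

Let $M$ be embeddable, and let $F:X\to N$ be smooth up to the boundary, with $F|_M=\phi$. The form $\xi=\I(\bar\partial F-\partial F)$ agrees with $\eta$ on $\ker\theta$. Hence
\begin{equation}\label{lam}
\xi|_M=\eta+\lambda\theta
\end{equation}
for a section $\lambda$ of $\phi^*TN$. Latin indices $a,b,c,d$ refer to a coframe with $\omega=\I\zeta^a\wedge\zeta^{\bar a}$. Then $D\xi=2\I F_{a\bar b}\,\zeta^a\wedge\zeta^{\bar b}$.

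\begin{lemma}
If $F$ is harmonic and $B=0$, then
\begin{multline}\label{bdry}
-\int_M\la\eta\wedge D\eta\ra\wedge\omega^{m-1}
=\int_M|\lambda|^2\,\theta\wedge d\theta\wedge\omega^{m-1}\\
+\frac4{m(m+1)}\int_X\sum_{a,b}\big(|F_{a\bar b}|^2-K(F_a,F_b)\big)\omega^{m+1}.
\end{multline}
Here $\theta\wedge d\theta\wedge\omega^{m-1}$ is a positive multiple of $\Psi$.
\end{lemma}

\begin{proof}
We have $d\la\xi\wedge D\xi\ra=\la D\xi\wedge D\xi\ra-\la\xi\wedge D^2\xi\ra$. By the first Bianchi identity, the $(2,2)$-part of $-\la\xi\wedge D^2\xi\ra$ is $2\la R(F_{\bar c},F_{\bar d})F_b,F_a\ra\,\zeta^a\wedge\zeta^b\wedge\zeta^{\bar c}\wedge\zeta^{\bar d}$. Since $F_{a\bar a}=0$, we obtain the Siu--Sampson identity \cite{Siu,Sam}
\[
d\big(\la\xi\wedge D\xi\ra\wedge\omega^{m-1}\big)
=-\frac4{m(m+1)}\sum_{a,b}\big(|F_{a\bar b}|^2-K(F_a,F_b)\big)\omega^{m+1}.
\]
As $B=0$, \eqref{deta} gives $\theta\wedge D\eta=0$. Therefore, on $M$,
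\[
\la\xi\wedge D\xi\ra=\la\eta\wedge D\eta\ra+|\lambda|^2\theta\wedge d\theta-d\la\eta\wedge\lambda\theta\ra,
\]
and Stokes' theorem gives \eqref{bdry}. The last assertion holds because $d\theta$ and $\omega$ are positive $(1,1)$-forms on $\ker\theta$.
\end{proof}

\begin{theorem}\label{t:pan}
Let $M^{2m+1}$, $m\geq1$, be an embeddable compact strictly pseudoconvex CR manifold with K\"ahler filling $X$, and let $N$ be complete with nonpositive Hermitian curvature. If a smooth map $\phi:M\to N$ extends continuously over $X$, then $\cP(\phi)\geq0$, that is,
\[
m^2\int_M|d\phi(T)|^2\Psi\leq\int_M\big(|\tau|^2+2m\Tor(\phi)\big)\Psi .
\]
Equality holds if and only if $\phi$ extends to a pluriharmonic map $X\to N$, smooth up to the boundary.
\end{theorem}

\begin{proof}
Let $F$ be a harmonic extension of $\phi$. If $m=1$, the left side of \eqref{bdry} is $2\cP(\phi)$ by Lemma \ref{l:eta}, and every term on the right is nonnegative. So $\cP(\phi)\geq0$, and equality forces $F_{a\bar b}=0$.

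If $m\geq2$, the inequality follows from \eqref{p3}, as in \cite{CDRY}. In the case of equality, $B=0$ and $K(\phi_\alpha,\phi_\beta)=0$ in every unitary frame. Lemma \ref{l:alg}(i) and \eqref{p2} give $P_\alpha=0$. Thus $D\eta=0$, and \eqref{bdry} again gives $F_{a\bar b}=0$.

Conversely, let $F$ be a pluriharmonic extension, so that $D\xi=0$. Applying $D$ to \eqref{lam} and restricting to $\ker\theta$, we get $2B_{\alpha\bar\beta}+\lambda\delta_{\alpha\beta}=0$. Taking the trace gives $\lambda=0$. Hence $D\eta=0$ and $P_\alpha=0$.
\end{proof}

\begin{example}\label{e:torus}
For $m=1$ the extension hypothesis is needed. Let $M\subset\mathbb C^2/\mathbb Z^2$ be the $3$-torus of points $x+\I(\cos t,\sin t)$, with $\theta=-\cos t\,dx_1-\sin t\,dx_2$. Consider the map $\phi=t$ to the circle $\mathbb R/2\pi\mathbb Z$. The form $\sigma=\sin t\,dx_1-\cos t\,dx_2$ agrees with $\eta$ on $\ker\theta$, and $d\theta=dt\wedge\sigma$, $d\sigma=\theta\wedge dt$. Since $d\sigma$ and $d\eta$ both vanish on $\ker\theta$, we have $\sigma=\eta$. So $\eta\wedge d\eta=\Psi$ and $\cP(\phi)=-\frac12\int_M\Psi<0$.
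\end{example}

\section{Basicity up to homotopy}

If $M$ is the Sasakian circle bundle of a negative line bundle, then the disc bundle is a filling, and every basic map extends over it. We show that the extension property needs no condition on the torsion.

Let $N$ be compact with nonpositive sectional curvature. For $g\in\pi_1(N)$ put $\ell(g)=\inf_{y\in\wt N}d(y,gy)$. This depends only on the conjugacy class of $g$. Every $g\neq1$ translates a geodesic, called an axis, by $\ell(g)>0$.

\begin{lemma}\label{l:bus}
For $g\neq1$ there is a homomorphism $\chi$ from the centralizer of $g$ to $\mathbb R$ such that $\chi(g)=\ell(g)$ and $|\chi|\leq\ell$.
\end{lemma}

\begin{proof}
Let $\beta$ be the Busemann function of the forward end of an axis of $g$. An element $h$ commuting with $g$ maps this axis to a parallel one with the same direction. So $\chi(h)=\beta(y)-\beta(hy)$ is independent of $y$, and it is additive in $h$. Clearly $\chi(g)=\ell(g)$. Since $\beta$ is $1$-Lipschitz, $|\chi(h)|\leq d(y,hy)$ for all $y$.
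\end{proof}

\begin{theorem}\label{t:ext}
Let $M$ be a compact strictly pseudoconvex CR manifold of dimension at least five with K\"ahler filling $X$, and let $N$ be compact with nonpositive sectional curvature. Then every continuous map $f:M\to N$ extends to a continuous map $F:X\to N$, unique up to homotopy.
\end{theorem}

\begin{proof}
By Lemma \ref{l:morse}(i) we may regard $f_*$ as a homomorphism on $\pi_1(X\setminus E)$. A \emph{meridian} $\gamma_j$ is the boundary of a small disc that meets $E$ once, transversally and positively, at a point lying only on $E_j$. It is well defined up to conjugacy. The map $\pi_1(X\setminus E)\to\pi_1(X)$ is onto, with kernel normally generated by the meridians. Since $N$ is aspherical, it suffices to prove that all the numbers $\ell_j=\ell(f_*\gamma_j)$ vanish.

Suppose not, and number the components so that
\[
c=\ell_1/b_1=\max_j\ell_j/b_j>0 .
\]
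By Bertini's theorem there is a smooth connected compact curve $C\subset E_1$ that meets the other components transversally, at points $x_1,\dots,x_r$ each lying on exactly one of them, say $x_k\in E_{j(k)}$. Take a tubular neighbourhood of $E_1$ in which $E_{j(k)}$ is a union of fibres near $x_k$. A small circle bundle $\Sigma\to C$ in this neighbourhood has Euler number $E_1\cdot C$ and meets $E$ exactly in the fibres over the $x_k$.

Remove small discs about the $x_k$ from $C$, and let $\Sigma_0\subset X\setminus E$ be the part of $\Sigma$ over the rest. Its fibre $\gamma$ is a meridian of $E_1$ and is central in $\pi_1(\Sigma_0)$. The boundary $\mu_k$ of a section of $\Sigma$ over the $k$-th disc is a meridian of $E_{j(k)}$. By the definition of the Euler number,
\[
\mu_1+\dots+\mu_r=\pm(E_1\cdot C)\,\gamma\qquad\text{in }H_1(\Sigma_0;\mathbb Z).
\]
The image of $\pi_1(\Sigma_0)$ in $\pi_1(N)$ centralizes $f_*\gamma\neq1$. Applying the homomorphism of Lemma \ref{l:bus} to this relation and using \eqref{neg}, we find
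\[
|E_1\cdot C|\,\ell_1\leq\sum_{j\neq1}(E_j\cdot C)\,\ell_j\leq c\sum_{j\neq1}b_j(E_j\cdot C)<-c\,b_1(E_1\cdot C)\leq|E_1\cdot C|\,\ell_1,
\]
a contradiction.
\end{proof}

In particular, the extension hypothesis of Theorem \ref{t:pan} is automatic when $m\geq2$ and $N$ is compact. Since a compact manifold does not retract onto its boundary, we also get the following, which was known for tori \cite{PP}.

\begin{corollary}
No compact strictly pseudoconvex CR manifold of dimension at least five has a Riemannian metric of nonpositive sectional curvature.
\end{corollary}

\begin{remark}
The torus of Example \ref{e:torus} shows that Theorem \ref{t:ext} fails in dimension three. It also fails for complete noncompact targets: take a Heisenberg nilmanifold $M$ and its inclusion in the complex hyperbolic cusp $N\cong M\times\mathbb R$.
\end{remark}

\section{Pluriharmonicity in the presence of torsion}

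We first determine when the conclusion of \cite[Theorem 6.1]{CDRY}, which is (a) below, holds.

\begin{theorem}\label{t:tor}
Let $(M^{2m+1},\theta)$, $m\geq2$, be a compact strictly pseudoconvex CR manifold and let $N$ have nonpositive Hermitian curvature. For a harmonic or pseudoharmonic map $\phi:M\to N$ the following are equivalent:

(a) $\phi$ is CR pluriharmonic and $K$ vanishes on $d\phi(T_{1,0}M)$;

(b) $A_{\alpha\beta}\phi_{\bar\beta}=0$ for all $\alpha$.

\noindent If $\phi$ is pseudoharmonic, they are also equivalent to

(c) $\int_M\Tor(\phi)\Psi\leq0$.
\end{theorem}

\begin{proof}
If (a) holds, then $P_\alpha=\I mA_{\alpha\beta}\phi_{\bar\beta}$, while $P_\alpha=0$ by \eqref{p2} and Lemma \ref{l:alg}(i). So (a) implies (b). Clearly (b) implies (c). If $\tau=0$ and (c) holds, then \eqref{p1} and \eqref{p3} force $\phi_0=0$, $B=0$ and $K(\phi_\alpha,\phi_\beta)=0$ in every unitary frame. As $2\phi_{\gamma\bar\gamma}=\tau+\I m\phi_0=0$, this gives (a).

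It remains to show that a harmonic map satisfying (b) is pseudoharmonic. For harmonic maps, \cite[Lemma 5.1]{CDRY} reads
\[
\tfrac12\Delta|\phi_0|^2=|\phi_{00}|^2+2\sum_\alpha\big(|\phi_{0\alpha}|^2-K(\phi_0,\phi_\alpha)\big)
+4\operatorname{Re}\la\phi_0,(A_{\alpha\beta}\phi_{\bar\beta})_{,\bar\alpha}\ra .
\]
Under (b), integration gives $\phi_{00}=0$, and so $\tau=0$.
\end{proof}

We now drop all conditions on the torsion. Let $\Lambda$ be the simplex with vertices $1,\dots,s$ and barycentric coordinates $t_1,\dots,t_s$. A \emph{stratum} $S$ of $E$ is a connected component of $\bigcap_{j\in J}E_j$ for a nonempty set of indices $J$. Let $\Lambda_S$ be the face of $\Lambda$ spanned by $J$. Then $S$ is a projective manifold and $\dim_{\mathbb C}S+\dim\Lambda_S=m$. Put
\[
\cE=\bigcup_SS\times\Lambda_S\subset E\times\Lambda .
\]
The projection $p:\cE\to E$ is a homotopy equivalence. Indeed, for a triangulation of $E$ in which the $E_j$ are subcomplexes, it is a piecewise linear map of compact polyhedra whose fibres are simplices.

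Harmonic maps on the various $E_j$ need not agree on the intersections. The space $\cE$ leaves room to interpolate between them.

\begin{proposition}\label{p:glue}
Let $N$ be compact with nonpositive Hermitian curvature, let $F:X\to N$ be continuous, and let $\psi_j:E_j\to N$ be harmonic maps homotopic to $F|_{E_j}$. Then $F\circ p$ is homotopic to a map $G:\cE\to N$ whose restriction $G_S$ to each $S\times\Lambda_S$ is smooth, and pluriharmonic on every $S\times\{t\}$. Moreover, each stratum satisfies one of the following.

(I) $G_S(x,t)\equiv\psi_j(x)$ for some $E_j\supset S$.

(II) At every $(x,t)$, with $\mathfrak a=dG_S(T_xS)$, the set
\[
\mathfrak b=\{v\in T_{G(x,t)}N: K(v,w)=0\text{ for all }w\in\mathfrak a\}
\]
contains a nonzero vector and contains $dG_S(T_t\Lambda_S)$.
\end{proposition}

\begin{proof}
The $\psi_j$ are pluriharmonic by Lemma \ref{l:ss}(i). Let $\pi:\wt X\to X$ be the universal cover and $\wt F:\wt X\to\wt N$ an $F_*$-equivariant lift of $F$. Lifting homotopies from $F|_{E_j}$ to $\psi_j$ gives $F_*$-equivariant maps $\wt\psi_j:\pi^{-1}(E_j)\to\wt N$. For $(\pi(x),t)\in\cE$, let $\wt G(x,t)$ be the centre of mass \cite{Kar}, that is, the unique minimum point of
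\[
y\longmapsto\sum_{t_j>0}t_j\,d(y,\wt\psi_j(x))^2,\qquad y\in\wt N .
\]
This function is smooth with positive definite Hessian. By the implicit function theorem, $\wt G$ is smooth on each $\pi^{-1}(S)\times\Lambda_S$. It is equivariant, and so is the geodesic homotopy from $\wt G(x,t)$ to $\wt F(x)$. Thus $\wt G$ descends to a map $G$ homotopic to $F\circ p$.

Fix a stratum $S$ with index set $J$, and a component $\wt S$ of $\pi^{-1}(S)$. Let $\cH$ be the set of harmonic maps $\wt S\to\wt N$ that are $F_*$-equivariant under the stabilizer of $\wt S$. Since pluriharmonicity passes to submanifolds, $u_j=\wt\psi_j|_{\wt S}$ belongs to $\cH$ for each $j\in J$.

By Lemma \ref{l:har}, $d(u,u')=d(u(x),u'(x))$ is a metric on $\cH$ independent of $x$. It is complete, because a uniform limit of energy minimizers is a minimizer. So evaluation at any $x$ maps $\cH$ isometrically onto a closed convex subset of $\wt N$. The centre of mass of points in such a set lies in that set, as the nearest point projection does not increase distances. Consequently $\wt G(x,t)=u^t(x)$, where $u^t$ is the minimum point of $\sum t_jd(\cdot,u_j)^2$ on $\cH$ and does not depend on $x$. Hence $G_S(\cdot,t)$ is harmonic, and it is pluriharmonic by Lemma \ref{l:ss}(i).

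If $\cH$ is a single point, (I) holds. Otherwise, for $u\in\cH\setminus\{u^t\}$ the vector $\exp^{-1}_{u^t(x)}u(x)$ is nonzero, and it lies in $\mathfrak b$ by Lemma \ref{l:har}. For interior $t$, every vector of $dG_S(T_t\Lambda_S)$ is a limit of multiples of such vectors, so it lies in the closed cone $\mathfrak b$. For the other $t$ this follows by continuity. Thus (II) holds.
\end{proof}

Below, the dimension of a subset of $N$ is its Hausdorff dimension. By Sard's theorem in the form \cite[3.4.3]{Fed}, a $C^\infty$ map of rank at most $k$ has an image of dimension at most $k$.

\begin{theorem}\label{t:str}
Let $M^{2m+1}$, $m\geq2$, be a compact strictly pseudoconvex CR manifold, let $N$ be compact with nonpositive Hermitian curvature, and let $f:M\to N$ be continuous. Let $F$ be its extension over $X$, and let $\psi_j$ and $G$ be as in Proposition \ref{p:glue}. Then $f$ is homotopic to a map with image in $G(\cE)\cup Q$, where $\dim Q\leq m+1$. If the sectional curvature of $N$ is negative, $G(\cE)$ may be replaced by $\psi_1(E_1)\cup\dots\cup\psi_s(E_s)$.
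\end{theorem}

\begin{proof}
The extension exists by Theorem \ref{t:ext}, and the $\psi_j$ exist by \cite{ES}. Take a neighbourhood $U$ of $E$ with a deformation retraction $r:U\to E$. Let $X_0\subset U$ be as in Lemma \ref{l:morse}(ii), and let $h:X'\to X$ be the resulting homotopy equivalence, where $X'$ is $X_0$ with cells attached. If $p'$ is a homotopy inverse of $p$, then $F|_{X_0}$ is homotopic to $G\circ p'\circ r$.

By homotopy extension and smooth approximation, one cell at a time, $F\circ h$ is homotopic to a map $F'$ that equals $G\circ p'\circ r$ on $X_0$ and is smooth on each open cell. Let $Q$ be the image of the open cells. Then $\dim Q\leq m+1$, and $f$ is homotopic to $F'\circ h'|_M$, where $h'$ is a homotopy inverse of $h$.

Suppose the sectional curvature is negative. On a stratum of type (II), $\mathfrak a$ lies in the line spanned by any nonzero vector of $\mathfrak b$. So $G_S$ has rank at most $1+\dim\Lambda_S\leq m+1$, and its image can be added to $Q$.
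\end{proof}

\section{Siu--Sampson type results without the Sasakian condition}

We begin with the pointwise statements. For $A=0$, part (i) below is \cite[Theorem 7.2]{CDRY}.

\begin{theorem}\label{t:hol}
Let $M^{2m+1}$, $m\geq2$, be a compact strictly pseudoconvex CR manifold and $N$ a K\"ahler manifold with strongly negative curvature. Let $\phi:M\to N$ be smooth, with rank at least three at some point.

(i) If $\phi$ is harmonic and $A_{\alpha\beta}\phi_{\bar\beta}=0$, or pseudoharmonic and $\int_M\Tor(\phi)\Psi\leq0$, then $\phi$ is CR $\pm$holomorphic.

(ii) If $N$ is compact, then $\cP(\phi)=0$ if and only if $\phi$ extends smoothly to a $\pm$holomorphic map $X\to N$.
\end{theorem}

\begin{proof}
(i) Conditions (a) and (b) of Theorem \ref{t:tor} hold. In particular $\phi$ is basic, so $\dim d\phi(T_{1,0}M)\geq2$ near the given point. By Lemma \ref{l:alg}(iii), after conjugating $N$ if necessary, the tensor $q=(\phi_{\bar\alpha})^{1,0}\theta^{\bar\alpha}$ vanishes on an open set. By (a), (b) and \eqref{c1}, we have $\nabla_\beta q=0$ and $\nabla_0q=0$ on $M$. Commuting derivatives gives
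\[
\big|(\nabla_\beta\nabla_{\bar\beta}+\nabla_{\bar\beta}\nabla_\beta+\nabla_0\nabla_0)q\big|\leq C|q|
\]
for a constant $C$. Aronszajn's unique continuation theorem \cite{Aro} yields $q\equiv0$.

(ii) By Theorems \ref{t:ext} and \ref{t:pan}, $\cP(\phi)=0$ exactly when $\phi$ has a smooth pluriharmonic extension. Such an extension has rank at least three at some interior point, and so is $\pm$holomorphic. Conversely, $\pm$holomorphic maps are pluriharmonic.
\end{proof}

\begin{definition}
Let $N$ be compact. The \emph{homotopy rank} $\hrk f$ of a continuous map $f:M\to N$ is the least $k$ such that $f$ is homotopic to a map into the $k$-skeleton of a smooth triangulation of $N$.
\end{definition}

By cellular approximation this does not depend on the triangulation.

\begin{lemma}\label{l:hrk}
(i) If $f(M)$ has zero $(k+1)$-dimensional Hausdorff measure, then $\hrk f\leq k$. In particular, every smooth map homotopic to $f$ has rank at least $\hrk f$ somewhere.

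(ii) If $f$ is the projection of a fibre bundle and $N$ has nonpositive sectional curvature, then $\hrk f=\dim N$.
\end{lemma}

\begin{proof}
(i) Push $f$ off the simplices of dimension greater than $k$, in decreasing order of dimension, by radial projection from points outside the compact image. These projections are Lipschitz on the image, so it keeps measure zero at each step.

(ii) Since $\wt N\cong\mathbb R^n$ is contractible, the covering $\wt N\to N$ equals $f\circ\sigma$ for a map $\sigma:\wt N\to M$. Suppose $f_t$ is a homotopy from $f$ to a map that is not onto. Then $f_t\circ\sigma$ lifts to a homotopy from the identity of $\wt N$ to a map that is not onto. As $M$ is compact, this homotopy moves points a bounded distance and is therefore proper. This contradicts the invariance of the degree.
\end{proof}

\begin{theorem}\label{t:main}
Let $M$ be any compact strictly pseudoconvex CR manifold of dimension $2m+1\geq5$, with K\"ahler filling $X$ and exceptional divisors $E_j$. Let $N$ be compact with nonpositive Hermitian curvature, let $f:M\to N$ be continuous, and let $F$ be its extension over $X$.

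(i) If $N$ has negative Hermitian curvature, then $\hrk f\leq m+1$.

(ii) Suppose $N$ is K\"ahler with strongly negative curvature. Then $f$ is homotopic to a map into $Z\cup Q$, where $\dim Q\leq m+1$ and $Z$ is a complex subvariety, a union of $\pm$holomorphic images of some of the $E_j$. If $\hrk f\geq m+2$, then some $F|_{E_j}$ is homotopic to a $\pm$holomorphic map of generic rank at least $\hrk f$.

(iii) Suppose $\wt N$ is an irreducible symmetric space of noncompact type and $\hrk f=\dim N\geq m+2$. Then $\wt N$ is Hermitian, and some $F|_{E_j}$ is homotopic to a map of generic rank $\dim N$ whose lift to the universal covers is $\pm$holomorphic.
\end{theorem}

\begin{proof}
We apply Theorem \ref{t:str}. In (i) and (ii) the sectional curvature is negative, so $f$ deforms into $Q\cup\bigcup\psi_j(E_j)$ with $\psi_j$ pluriharmonic.

In (i) each $\psi_j$ has rank at most two by Lemma \ref{l:alg}(ii), and Lemma \ref{l:hrk}(i) applies.

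In (ii), add to $Q$ the images of the $\psi_j$ of rank at most two. The remaining $\psi_j$ are $\pm$holomorphic, and the union $Z$ of their images is a subvariety by Remmert's theorem. Lemma \ref{l:hrk}(i) gives $\hrk f\leq\max(m+1,\dim_{\mathbb R}Z)$, which proves the last claim.

In (iii), $Q$ has measure zero in $N$. By Lemma \ref{l:hrk}(i) and Sard's theorem, some $G_S$ is a submersion at a point $(x,t)$. Suppose $S$ is of type (II). Identify $T_{G(x,t)}N$ with $\mathfrak p$, where $\mathfrak g=[\mathfrak p,\mathfrak p]\oplus\mathfrak p$ is the Cartan decomposition of the simple Lie algebra of isometries. Then $\mathfrak b$ is the centralizer of $\mathfrak a$ in $\mathfrak p$, and $\mathfrak a+\mathfrak b=\mathfrak p$. Also $\mathfrak a\neq0$, because $\dim\Lambda_S\leq m<\dim N$. The subalgebra generated by $\mathfrak a$ is normalized by $\mathfrak a$ and by $\mathfrak b$. It is therefore a nonzero ideal and equals $\mathfrak g$. But then $\mathfrak b\neq0$ is central in $\mathfrak g$, which is impossible. So $S$ is of type (I), and some $\psi_j$ is a submersion at $x$. Lemmas \ref{l:alg}(iv) and \ref{l:ss}(ii) finish the proof.
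\end{proof}

\begin{example}\label{e:tube}
Let $Y$ be a closed real analytic manifold of dimension $m+1\geq3$ with nonpositive sectional curvature. A thin tube about $Y$ in its complexification is a Stein manifold with strictly pseudoconvex boundary \cite{Gra}. Its boundary $M$ is diffeomorphic to the unit tangent bundle of $Y$, and $E$ is empty. By Lemma \ref{l:hrk}(ii), the projection $f:M\to Y$ has $\hrk f=m+1$.

Take $N=Y$ real hyperbolic. Then equality holds in Theorem \ref{t:main}(i), and (iii) fails with $m+1$ in place of $m+2$. Moreover, a map satisfying condition (a) of Theorem \ref{t:tor} is basic and has rank at most two by Lemma \ref{l:alg}(ii). So, whatever the contact form, the harmonic map homotopic to $f$ does not satisfy (a).

For (ii), choose $Y$ with a totally geodesic immersion $\iota$ into a compact complex hyperbolic manifold $N$. Such pairs come from the form $|z_1|^2+\dots+|z_{m+1}|^2-\sqrt2\,|z_0|^2$ and its restriction to real vectors. The cover of $N$ with fundamental group $\pi_1(Y)$ retracts onto $Y$. Lifting homotopies to this cover shows that $\hrk(\iota\circ f)=m+1$. Since $E$ is empty, the bound $m+2$ in (ii) cannot be lowered either.
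\end{example}

Theorem \ref{t:main}(iii), Lemma \ref{l:hrk}(ii) and this example give the following.

\begin{corollary}\label{c:fib}
Let $N$ be a compact manifold covered by an irreducible non-Hermitian symmetric space of noncompact type. If a compact strictly pseudoconvex CR manifold $M$ of dimension at least five fibres over $N$, then $\dim M\geq2\dim N-1$. Equality is attained by the unit tangent bundle.
\end{corollary}

Over a K\"ahler base the fibre can be a circle. In the next theorem the CR structure is not assumed to be related to the fibration.

\begin{theorem}\label{t:circle}
Let $N$ be a compact K\"ahler manifold of complex dimension $m\geq2$ with strongly negative curvature, and let $f:M\to N$ be an oriented circle bundle with Euler class $e$. If $M$ carries a strictly pseudoconvex CR structure, then $e$ or $-e$ is the first Chern class of a big holomorphic line bundle. In particular, if $N$ has Picard number one, then $M$ carries a strictly pseudoconvex CR structure if and only if it carries a Sasakian one.
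\end{theorem}

\begin{proof}
Write $M$ as the unit circle bundle of a smooth Hermitian line bundle $L$, and let $F:X\to N$ extend $f$. Since $M$ is aspherical, Lemma \ref{l:morse}(i) gives a retraction $r:X\setminus E\to M$. Since $N$ is aspherical, the same lemma shows that $f\circ r$ and $F|_{X\setminus E}$ are homotopic relative to $M$. Hence the tautological section of $f^*L$ extends to a unit section of $F^*L$ over $X\setminus E$. Its relative Euler class in $H^2(X,X\setminus E)\cong H_{2m}(E)$ has the form $\sum a_j[E_j]$, so that $F^*e=\sum a_j[E_j]$ in $H^2(X)$. If all $a_j$ were zero, the tautological section would extend to a unit section over $X$, giving a retraction $X\to M$. This is impossible.

We may therefore assume $c=|a_1|/b_1=\max|a_j|/b_j>0$. Choose $\epsilon=\pm1$ with $\epsilon a_1=-cb_1$. Then
\[
\epsilon F^*e=c\Big(-\sum_jb_j[E_j]\Big)+\sum_{j\neq1}(\epsilon a_j+cb_j)[E_j],\qquad\epsilon a_j+cb_j\geq0 .
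\]
Let $\psi:E_1\to N$ be a pluriharmonic map homotopic to $F|_{E_1}$. The class $\epsilon\psi^*e$ is the sum of an ample rational class and the class of an effective rational divisor $E'$. In particular $\psi$ is not constant. The semipositive $(1,1)$-form $\kappa=\I\la\partial\psi\wedge\bar\partial\psi\ra$ is closed, because $\psi$ is pluriharmonic, and is not identically zero. Hence
\[
\int_{E_1}\epsilon\,\psi^*e\wedge\kappa\wedge\omega^{m-2}>0,
\]
where $e$ is represented by a $2$-form. At a point where $\dim d\psi(T^{1,0})\leq1$, both $\psi^*e$ and $\kappa$ are multiples of $\zeta\wedge\bar\zeta$ for a single $(1,0)$-covector $\zeta$, so the integrand vanishes. Thus $\dim d\psi(T^{1,0})\geq2$ somewhere, and $\psi$ is $\pm$holomorphic.

Replacing $E_1$ by its conjugate and $\epsilon$ by $-\epsilon$ if necessary, we may assume $\psi$ holomorphic. The class $\epsilon\psi^*e$ has positive degree on every curve not contained in the support of $E'$, so no such curve is contracted. Therefore $\psi$ is generically finite, and it is onto because $\dim E_1=\dim N$. Now $\psi^*$ is injective on complex cohomology and preserves Hodge types. So $\epsilon e$ is of type $(1,1)$, and is the first Chern class of a holomorphic line bundle. This bundle is big, since its pull-back to $E_1$ is big.

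If the Picard number is one, big line bundles are ample. The circle bundle of an ample line bundle or of its dual carries a Sasakian structure, which gives the last assertion.
\end{proof}

\end{document}
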